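\documentclass[11pt,notitlepage,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,braket}
\usepackage[colorlinks]{hyperref}
\def\p{{\bm p}}
\def\q{{\bm q}}
\def\x{{\bm x}}
\def\y{{\bm y}}
\def\rr{{\bm r}}
\def\PP{{\bm P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the minimal momentum broadening of an in-medium jet,
to all orders in the light-front Fock expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light-front Hamiltonian simulations by Li, Lappi, Zhao and Salgado show that a quark jet in the $\ket{q}+\ket{qg}$ space gains total transverse momentum faster than a bare quark. We prove that this holds for any number of quarks, antiquarks and gluons, at any coupling, jet energy and $N_c$, in a homogeneous medium with local correlations in $x^+$. The proof rests on an operator inequality for the color charge correlator, whose optimal constant we determine for every representation of SU($N_c$). For $N_c=3$ the constants are $4/3$, $2$, $13/4$ and $7/3$ in the $3$, $\bar 6$, $15$ and $8$. In the McLerran-Venugopalan model the comparison with the bare quark extends from the quenching parameter $\hat q$ to every convex function of the total momentum. In the eikonal limit we obtain the exact broadening of any multi-parton state and show that its lower bound needs neither Gaussian statistics nor locality in $x^+$. The corresponding statement is false for Abelian charges. For gluon jets it holds only with a reduced constant, which we give.
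\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
An energetic parton that crosses the quark-gluon plasma, or a large nucleus, exchanges color and transverse momentum with it. The mean squared momentum gained per unit length is the quenching parameter $\hat q$, a central quantity in the theory of jet quenching~\cite{BDMPS}. For a single parton, $\hat q$ is proportional to its Casimir. A jet is a superposition of many-parton states, and the scatterings of its constituents interfere. It is therefore not obvious whether branching increases or decreases the broadening.

Several perturbative approaches address this question. For a tagged parton, soft radiation gives a positive double-logarithmic correction~\cite{LMW,BDIM}, while a calculation beyond the soft limit found a negative one~\cite{Zakharov}. Fully differential $1\to2$ splittings are now available at large $N_c$ in the harmonic approximation~\cite{AD}, and beyond both approximations~\cite{LMS}. Master equations have been used to follow one quark~\cite{BBM} and the total momentum of a $q\bar q$ pair~\cite{ABCG}, without radiation.

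A non-perturbative alternative is time-dependent Basis Light-Front Quantization (tBLFQ)~\cite{LLZ}. With it, Li, Lappi, Zhao and Salgado~\cite{LLZS} studied the \emph{total} transverse momentum $\PP$ of a jet. They derived $\braket{\PP^2}$ for a quark-gluon state in the eikonal limit of the McLerran-Venugopalan (MV) model~\cite{MV}. At finite energy, in the $\ket{q}+\ket{qg}$ space, they found numerically that $\delta\hat q\equiv\hat q-\hat q_{Eik}$ is positive, where $\hat q_{Eik}$ is the value for a bare quark. Later simulations have reached three partons~\cite{QLSK}. To our knowledge, the sign of $\delta\hat q$ has not been established for a general Fock space.

We answer three questions here.
\begin{enumerate}
\item \textit{How much of the color charge of a jet can interference hide from the medium?}
We find the exact minimum of the color charge correlator in each representation of SU($N_c$), over all parton contents and configurations, Eq.~\eqref{eq:main}. For every state with the $N_c$-ality of a quark it is at least $C_F$.
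\item \textit{What replaces the eikonal quark-gluon formula for a general jet and a general medium?}
We give a formula for any number of partons and any homogeneous, color-invariant ensemble of Wilson lines, Eq.~\eqref{eq:eik}. It contains the analytical result of Ref.~\cite{LLZS}, and for a quark jet it is never below the bare quark value.
\item \textit{Does $\delta\hat q\ge0$ survive at finite energy when all Fock sectors are coupled?}
It does, at every time and to all orders in the coupling and the opacity, Eq.~\eqref{eq:floor}. The inequality is strict unless the jet is a single quark. It also extends to the momentum distribution, Eq.~\eqref{eq:convex}.
\end{enumerate}
Bounding a scattering rate by a current commutator is an old idea. The SU(2) doublet case of Eq.~\eqref{eq:main} is in essence Bjorken's inequality for electron-nucleon scattering~\cite{Bjorken}, which follows from Adler's sum rule~\cite{Adler}. A jet is driven by the medium into higher representations, so a bound is needed in all of them.

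Section~\ref{sec:method} specifies the jet and the medium. Section~\ref{sec:color} derives the color inequality. We apply it to the eikonal limit in Sec.~\ref{sec:eik} and to the full evolution in Sec.~\ref{sec:noneik}, and discuss its scope in Sec.~\ref{sec:concl}.

\section{Methodology}\label{sec:method}
We write $t=x^+$, $N=N_c\ge2$ and $\int_\q=\int\dd^2q/(2\pi)^2$. Bold letters are transverse vectors, and $\x_{ij}=\x_i-\x_j$. The color generators of parton $i$ are $T_i^a$, and $T_i\cdot T_j=T_i^aT_j^a$. The Casimir $C_i=T_i\cdot T_i$ equals $C_F=(N^2-1)/2N$ for a quark or antiquark and $C_A=N$ for a gluon.

\subsection{Jet evolution}
The jet evolves with
\begin{equation}\label{eq:H}
\tfrac12P^-(t)=H_0+\sum_i g\mathcal A^-_a(\x_i,t)\,T_i^a\;,
\end{equation}
where the sum runs over the partons of each Fock sector. This is the coupling to the background field used in Refs.~\cite{LLZS,QLSK}.

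The transverse plane is continuous. The Fock space contains at most $n_{\max}$ partons, with $n_{\max}$ finite but arbitrary. Such a maximum is automatic when the longitudinal momenta are discrete and positive. We assume only that the vacuum Hamiltonian $H_0$ is self-adjoint and commutes with transverse translations and global color rotations. It can thus contain the kinetic energy and all the regulated vertices and counterterms of light-front QCD. None of our bounds depends on $n_{\max}$ or on the regulators.

The $N$-ality $k$ of a state is the number of quarks minus the number of antiquarks, modulo $N$. It labels the action of the center of SU($N$), and both terms of Eq.~\eqref{eq:H} conserve it. By a \emph{quark jet} we mean any state with $k=1$. Bare and dressed initial quarks are both included. We take $\braket{\PP^2}$ to be finite at $t=0$, and denote by $w_R(t)$ the probability that the total color is in the representation $R$.

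\subsection{The medium}
In the MV model the field is Gaussian with zero mean, and
\begin{equation}\label{eq:MV}
g^2\braket{\mathcal A^-_a(\x,t)\mathcal A^-_b(\y,t')}_m
=\delta_{ab}\,\delta(t-t')\,\Gamma(\x-\y)\;,\qquad
\Gamma(\rr)=\int_\q\gamma(\q)\,e^{i\q\cdot\rr}\;.
\end{equation}
Here $\braket{\ldots}_m$ is the medium average. The analytical calculation of Ref.~\cite{LLZS} corresponds to $\gamma(\q)=g^4\tilde\mu^2\theta(\lambda_{UV}-|\q|)/(\q^2+m_g^2)^2$. We allow any even function $\gamma\ge0$ with $0<\int_\q(1+\q^2)\gamma<\infty$, and define
\begin{equation}\label{eq:G}
G(\rr)=-\nabla^2\Gamma(\rr)=\int_\q\gamma(\q)\,\q^2\cos(\q\cdot\rr)\;,
\qquad \hat q_{Eik}=C_F\,G(0)\;.
\end{equation}
Non-Gaussian media are treated in Secs.~\ref{sec:eik} and \ref{sec:sheets}.

\section{The color correlator, using current algebra}\label{sec:color}
Every broadening rate below is the expectation value of an operator of the form
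\begin{equation}\label{eq:SK}
S_K=\sum_{i,j=1}^nK_{ij}\,T_i\cdot T_j\;,
\end{equation}
where $K$ is a real, symmetric, positive semidefinite matrix with $K_{ii}=1$. For $K_{ij}=\cos(\q\cdot\x_{ij})$, this is the forward color charge correlator of the state, cf.\ Ref.~\cite{DMV}.

For one quark and one gluon, $|2T_q\cdot T_g|\le N$ immediately gives $S_K\ge C_F$. A term-by-term estimate fails for many partons, since there are $n(n-1)$ interference terms and only $n$ diagonal ones. In an Abelian theory the interference can indeed cancel everything. Three collinear, equally spaced charges $+1,-1,+1$ with spacing $\rr$ have total charge one, but their correlator $[2\cos(\q\cdot\rr)-1]^2$ vanishes at $\q\cdot\rr=\pi/3$.

\subsection{An arbitrary representation}\label{sec:proof}
Let the Young diagram of $R$ have row lengths $\ell_1\ge\dots\ge\ell_N=0$. For $l=0,\dots,\ell_1$, let $d_l$ be the number of rows of length $l$. We show that, for any $n$, any parton representations and any $K$ as above, on the states of total color $R$,
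\begin{equation}\label{eq:main}
\boxed{\;
S_K\ \ge\ B_R\equiv\frac12\sum_{\mu<\nu}(\ell_\mu-\ell_\nu)
+\frac12\min_{y}\sum_{l=0}^{\ell_1}d_l\,y_l^2\;,}
\end{equation}
where the minimum is taken over
\begin{equation}\label{eq:constraint}
y_l\ge0\;,\qquad y_{l-1}+y_l\ge1\quad(l=1,\dots,\ell_1)\;.
\end{equation}
The constant is optimal for every $R$. Appendix~\ref{app:sharp} constructs a state that attains it, with $K_{ij}=\cos(\q\cdot\x_{ij})$.

To derive Eq.~\eqref{eq:main}, write $K$ as a Gram matrix of real unit vectors, $K_{ij}=\sum_\sigma e_i^\sigma e_j^\sigma$. Let $E^{(i)}_{\mu\nu}$ represent the traceless matrix $\ket{\mu}\!\bra{\nu}-\delta_{\mu\nu}/N$ on parton $i$. Then $E_{\mu\nu}^\dagger=E_{\nu\mu}$, $[E_{\mu\nu},E_{\mu'\nu'}]=\delta_{\nu\mu'}E_{\mu\nu'}-\delta_{\mu\nu'}E_{\mu'\nu}$, and $T_i\cdot T_j=\frac12\sum_{\mu\nu}E^{(i)}_{\mu\nu}E^{(j)}_{\nu\mu}$. In terms of the total and the weighted charges,
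\begin{equation}
Q_{\mu\nu}=\sum_iE^{(i)}_{\mu\nu}\;,\qquad
X^\sigma_{\mu\nu}=\sum_ie_i^\sigma E^{(i)}_{\mu\nu}\;,
\end{equation}
we have
\begin{equation}\label{eq:algebra}
S_K=\frac12\sum_{\sigma,\mu,\nu}X^\sigma_{\mu\nu}X^\sigma_{\nu\mu}\;,\qquad
\sum_\sigma[X^\sigma_{\mu\nu},X^\sigma_{\nu\mu}]=Q_{\mu\mu}-Q_{\nu\nu}\;.
\end{equation}
The second relation uses $K_{ii}=1$. Its right-hand side does not depend on $K$.

Since $S_K$ commutes with the total charges, each of its eigenspaces of total color $R$ contains a highest-weight vector. It therefore suffices to consider a unit vector $\psi$ with
\begin{equation}
Q_{\mu\nu}\psi=0\;,\qquad
(Q_{\mu\mu}-Q_{\nu\nu})\psi=(\ell_\mu-\ell_\nu)\psi\qquad(\mu<\nu)\;.
\end{equation}
Define $v_{\mu\nu}=\bigoplus_\sigma X^\sigma_{\mu\nu}\psi$. The commutator in Eq.~\eqref{eq:algebra} gives the sum rule
\begin{equation}\label{eq:adler}
\|v_{\nu\mu}\|^2-\|v_{\mu\nu}\|^2=\ell_\mu-\ell_\nu\;.
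\end{equation}
Inserting it in $\braket{\psi|S_K|\psi}=\frac12\sum_{\mu\nu}\|v_{\mu\nu}\|^2$, we get
\begin{equation}\label{eq:squares}
\braket{\psi|S_K|\psi}=\frac12\sum_{\mu<\nu}(\ell_\mu-\ell_\nu)
+\sum_{\mu<\nu}\|v_{\mu\nu}\|^2+\frac12\sum_\mu\|v_{\mu\mu}\|^2\;.
\end{equation}
The first term is the familiar minimal variance of the generators in $R$~\cite{DF}. For a quark it is only $(N-1)/2<C_F$, so the last term must be bounded as well.

Consider two rows with $\ell_\mu-\ell_\nu=1$. Then $\psi$ is the upper member of a doublet of the SU(2) subgroup acting on the colors $\mu$ and $\nu$. The lowering operator $F=Q_{\nu\mu}$ obeys $F^\dagger\psi=0$ and $F^2\psi=0$, so that
\begin{equation}\label{eq:doublet}
\braket{\psi|[F,[F,Y]]|\psi}=0\qquad\text{for every operator }Y\;.
\end{equation}
At fixed $\sigma$, put $X_+=X^\sigma_{\mu\nu}$, $X_-=X^\sigma_{\nu\mu}$ and $X_0=X^\sigma_{\mu\mu}-X^\sigma_{\nu\nu}$. From $[F,X_+]=-X_0$ and $[F,X_0]=2X_-$,
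\begin{equation}
[F,[F,X_+^2]]=2\left(X_0^2-X_+X_--X_-X_+\right)\;.
\end{equation}
We apply Eq.~\eqref{eq:doublet} with $Y=X_+^2$, sum over $\sigma$, and use Eq.~\eqref{eq:adler}:
\begin{equation}\label{eq:distance}
\|v_{\mu\mu}-v_{\nu\nu}\|^2=\|v_{\mu\nu}\|^2+\|v_{\nu\mu}\|^2
=1+2\|v_{\mu\nu}\|^2\ \ge\ 1\;.
\end{equation}

Finally, let $y_l$ be the smallest $\|v_{\mu\mu}\|$ among the rows of length $l$, and set $y_l=1$ if there is no such row. By Eq.~\eqref{eq:distance} and the triangle inequality, these numbers satisfy Eq.~\eqref{eq:constraint}. Moreover $\sum_\mu\|v_{\mu\mu}\|^2\ge\sum_ld_ly_l^2$. Dropping the middle term of Eq.~\eqref{eq:squares} completes the proof of Eq.~\eqref{eq:main}.

\subsection{Quark and gluon quantum numbers}
A single column of height $k$ has $d_0=N-k$ and $d_1=k$. The minimum of $d_0y_0^2+d_1y_1^2$ is $k(N-k)/N$, so $B_R$ equals the Casimir of this representation,
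\begin{equation}\label{eq:Ck}
C_{[k]}=\frac{k(N-k)}2+\frac{k(N-k)}{2N}\;.
\end{equation}
For the adjoint, $(d_0,d_1,d_2)=(1,N-2,1)$. The minimum is at $y_1=2/N$ and $y_0=y_2=1-y_1$, which gives $B_R=N-2/N$. Appendix~\ref{app:nality} shows that all other representations lie higher:
\begin{equation}\label{eq:nality}
B_R\ \ge\
\begin{cases}
C_{[k]}\;, & R\text{ has $N$-ality }k=1,\dots,N-1\;,\\
N-2/N\;, & R\text{ has $N$-ality }0\text{ and is not the singlet}\;.
\end{cases}
\end{equation}
In particular $C_{[1]}=C_F$, and so
\begin{equation}\label{eq:CF}
S_K\ge C_F\qquad\text{on the entire Fock space of a quark jet.}
\end{equation}

For SU(3), with Dynkin labels $(p,q)$ and rows $(p+q,q,0)$, Eq.~\eqref{eq:main} reads
\begin{equation}\label{eq:su3}
B_{(p,q)}=p+q+
\begin{cases}
1/3\;, & (p,q)=(1,0),\,(0,1),\,(1,1)\;,\\
1/4\;, & \text{one label is }1\text{ and the other is at least }2\;,\\
0\;, & \text{neither label is }1\;.
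\end{cases}
\end{equation}
The lowest values are listed in Table~\ref{tab:su3}. Two-parton states provide a direct check, since there $S_K=C_1+C_2+2K_{12}\,T_1\cdot T_2$. At $K_{12}=-1$, the $qq$ sextet gives $2$, the $q\bar q$ octet gives $7/3$, and the $gg$ $27$-plet gives $4$. All three attain the bound.

\begin{table}[h]
\caption{\label{tab:su3}The optimal constant $B_R$ and the Casimir $C_R$ for SU(3).}
\begin{ruledtabular}
\begin{tabular}{c|ccccc|cccc}
$R$ & $3$ & $\bar6$ & $15$ & $15'$ & $24$ & $1$ & $8$ & $10$ & $27$\\
$(p,q)$ & $(1,0)$ & $(0,2)$ & $(2,1)$ & $(4,0)$ & $(1,3)$ & $(0,0)$ & $(1,1)$ & $(3,0)$ & $(2,2)$\\
\hline
$B_R$ & $4/3$ & $2$ & $13/4$ & $4$ & $17/4$ & $0$ & $7/3$ & $3$ & $4$\\
$C_R$ & $4/3$ & $10/3$ & $16/3$ & $28/3$ & $25/3$ & $0$ & $3$ & $6$ & $8$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{$\hat q$ in the eikonal limit, for a general medium}\label{sec:eik}
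\subsection{The multi-parton state}
At infinite $p^+$, $H_0$ can be dropped during the crossing. The evolution operator is then $\mathcal U=\bigotimes_iU_i(\x_i)$, with one Wilson line for each parton in its own representation. Here we do not need Eq.~\eqref{eq:MV}. Let $U(\x)\in{\rm SU}(N)$ be any continuously differentiable random field whose gradient has a finite second moment. We assume that its distribution is invariant under translations and under $U\to VUV^\dagger$ with constant $V\in{\rm SU}(N)$.

Define the real field $\bm\alpha^a$ by $-iU^\dagger\nabla U=\bm\alpha^aT^a$. It is the same in all representations, so
\begin{equation}\label{eq:kick}
\mathcal U^\dagger\PP\,\mathcal U=\PP+\sum_i\bm\alpha^a(\x_i)\,T_i^a\;.
\end{equation}
Color and translation invariance imply
\begin{equation}
\braket{\bm\alpha^a}_m=0\;,\qquad
\braket{\bm\alpha^a(\x)\cdot\bm\alpha^b(\y)}_m=\delta^{ab}\,W(\x-\y)\;.
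\end{equation}
Up to normalization, $W$ is the Weizs\"acker-Williams gluon distribution in coordinate space~\cite{JKMW,DMXY}. We square Eq.~\eqref{eq:kick} and average over the medium. The term linear in $\bm\alpha$ vanishes, which leaves
\begin{equation}\label{eq:eik}
\Delta\braket{\PP^2}=\Big\langle\sum_{i,j}W(\x_{ij})\,T_i\cdot T_j\Big\rangle_{\rm in}\;.
\end{equation}
The expectation value is taken in the incoming state, which can be any superposition of Fock sectors.

The matrix $W(\x_{ij})$ is a covariance matrix with constant diagonal $W(0)$. Equation~\eqref{eq:main} therefore applies at each set of parton positions, and
\begin{equation}\label{eq:eikbound}
\Delta\braket{\PP^2}\ \ge\ W(0)\sum_Rw_R^{\rm in}B_R\;.
\end{equation}
A bare quark in the same medium gains $C_FW(0)$. By Eq.~\eqref{eq:nality}, no quark jet gains less. An incoming adjoint state gains at least the fraction $1-2/N^2$ of the bare gluon value. These statements allow non-Gaussian statistics and arbitrary correlations in $x^+$, such as the finite number of layers $N_\eta$ used in Ref.~\cite{LLZS}.

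\subsection{The MV model}
Differentiating the Wilson line gives $\bm\alpha^aT^a=-g\int_0^t\dd t'\,U^\dagger(t')\,\nabla\mathcal A_a^-(t')T^a\,U(t')$. With Eq.~\eqref{eq:MV}, only equal times contribute to $W$. The two gradients give $G(\rr)$, and the earlier color rotations give the adjoint dipole $e^{-Nt'[\Gamma(0)-\Gamma(\rr)]}$. The result is the known expression~\cite{JKMW,DMXY}
\begin{equation}\label{eq:WMV}
W(\rr)=G(\rr)\,\frac{1-e^{-Nt[\Gamma(0)-\Gamma(\rr)]}}{N[\Gamma(0)-\Gamma(\rr)]}\;,\qquad W(0)=G(0)\,t\;.
\end{equation}
Equations~\eqref{eq:eik} and \eqref{eq:WMV} give the broadening of any $n$-parton state in closed form at finite $N$. For a quark and a gluon, the cross term is
\begin{equation}
\Delta\braket{\p_q\cdot\p_g}=\braket{W(\x_q-\x_g)}_{\rm in}\times
\begin{cases}
-N/2\;,&R=3\;,\\ -1/2\;,&R=\bar6\;,\\ +1/2\;,&R=15\;.
\end{cases}
\end{equation}
This agrees with the result that Ref.~\cite{LLZS} obtained from the four-point Wilson line correlator. In the notation of that paper, $\braket{W}_{\rm in}=\sqrt2f_{12}$.

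\section{$\hat q$ in the non-eikonal regime, using the master equation}\label{sec:noneik}
We now restore $H_0$, so that partons move, split and merge inside the medium. The color charge density of the jet and its square are
\begin{equation}\label{eq:J}
J^a(\q)=\sum_ie^{i\q\cdot\x_i}T_i^a\;,\qquad
S(\q)=J^a(\q)^\dagger J^a(\q)=\sum_{i,j}\cos(\q\cdot\x_{ij})\,T_i\cdot T_j\;.
\end{equation}
Over a step $\delta t$, the field of Eq.~\eqref{eq:MV} acts as $e^{-i\Phi}$, where $\Phi$ is Gaussian with variance of order $\delta t$ and is independent of the past. On average it changes the density matrix $\varrho$ by $-\frac12\braket{[\Phi,[\Phi,\varrho]]}_m+O(\delta t^2)$. The limit $\delta t\to0$ is a Lindblad equation~\cite{Lindblad}, of the same form as in Refs.~\cite{BBM,ABCG},
\begin{equation}\label{eq:lindblad}
\frac{\dd\varrho}{\dd t}=-i[H_0,\varrho]
+\int_\q\gamma(\q)\Big[J^a(\q)\,\varrho\,J^a(\q)^\dagger-\tfrac12\{S(\q),\varrho\}\Big]\;.
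\end{equation}
It is exact for the medium of Eq.~\eqref{eq:MV}. It retains the coherences between Fock sectors, and with them the Landau-Pomeranchuk-Migdal effect.

Let $f$ be a bounded continuous function of the total momentum. The operator $f(\PP)$ commutes with $e^{-iH_0t}$ and with $S(\q)$, and $f(\PP)J^a(\q)=J^a(\q)f(\PP+\q)$. Both $\gamma(\q)$ and $S(\q)$ are even in $\q$. With $\braket{O}_t=\Tr[\varrho(t)O]$, Eq.~\eqref{eq:lindblad} therefore gives
\begin{equation}\label{eq:kinetic}
\frac{\dd}{\dd t}\braket{f(\PP)}_t=\frac12\int_\q\gamma(\q)\braket{S(\q)\,\Delta_\q f(\PP)}_t\;,
\end{equation}
where $\Delta_\q f(\PP)=f(\PP+\q)+f(\PP-\q)-2f(\PP)$. Thus $\gamma(\q)S(\q)$ is the rate of momentum transfers $\q$ to the jet. By Eq.~\eqref{eq:CF}, for a quark jet it is at least the rate for a bare quark, at each $\q$ separately. The extension to the unbounded functions used below is justified in Appendix~\ref{app:limits}.

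\subsection{The quenching parameter of a quark jet}
Taking $f=\PP^2$ in Eq.~\eqref{eq:kinetic} gives the exact sum rule
\begin{equation}\label{eq:sumrule}
\hat q(t)\equiv\frac{\dd}{\dd t}\braket{\PP^2}_t
=\Big\langle\sum_{i,j}G(\x_{ij})\,T_i\cdot T_j\Big\rangle_t\;.
\end{equation}
The state $\varrho(t)$ is not known, but Eq.~\eqref{eq:main} holds in every state. With $K_{ij}=G(\x_{ij})/G(0)$, we obtain for a quark jet
\begin{equation}\label{eq:floor}
\boxed{\;\hat q(t)\ \ge\ G(0)\sum_Rw_R(t)\,B_R\ \ge\ \hat q_{Eik}\;.}
\end{equation}
The quenching parameter of Ref.~\cite{LLZS} is the time average of $\hat q(t)$, so it is also at least $\hat q_{Eik}$. For $N=3$, all triality-one representations other than $3$, $\bar6$ and $15$ have $p+q\ge4$. Equation~\eqref{eq:su3} then gives
\begin{equation}\label{eq:floor3}
\frac{\delta\hat q(t)}{\hat q_{Eik}}\ \ge\ \frac12\,w_{\bar6}+\frac{23}{16}\,w_{15}
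+2\,(1-w_3-w_{\bar6}-w_{15})\;.
\end{equation}
Color excitation of the jet thus forces a definite excess of broadening, whatever the parton content.

There is an excess in the triplet too. Let $\kappa\le1$ be the smallest eigenvalue of $K$. Then $K=\kappa\mathbb I+(1-\kappa)K'$, with $K'$ again positive semidefinite and of unit diagonal. Applying Eq.~\eqref{eq:CF} to $K'$ yields
\begin{equation}\label{eq:strict}
\delta\hat q(t)\ \ge\ G(0)\Big\langle\kappa\Big(\sum_iC_i-C_F\Big)\Big\rangle_t
\ \ge\ \hat q_{Eik}\braket{\kappa\,(n-1)}_t\;.
\end{equation}
For distinct positions $\kappa>0$. Indeed, $\sum_{ij}c_ic_jG(\x_{ij})=\int_\q\gamma\,\q^2|\sum_ic_ie^{i\q\cdot\x_i}|^2$ for real $c_i$, and a nontrivial exponential sum vanishes only on a set of measure zero. Coincident positions have probability zero. Hence $\delta\hat q(t)=0$ if and only if the jet is entirely in the $\ket{q}$ sector at time $t$.

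\subsection{The momentum distribution of a quark jet}
For a bare quark, $S(\q)=C_F$. The momentum $\p$ that it gains in a time $t$ has the probability distribution $\mathcal P_t$ whose Fourier transform is the dipole $e^{-C_Ft[\Gamma(0)-\Gamma(\rr)]}$. Define
\begin{equation}
f_t(\PP)=\int\mathcal P_t(\dd\p)\,f(\PP+\p)\;,\qquad\text{so that}\qquad
\partial_tf_t=\frac{C_F}2\int_\q\gamma(\q)\,\Delta_\q f_t\;.
\end{equation}
Then $\braket{f}^{\rm bare}_t\equiv\braket{f_t(\PP)}_0$ is the result for a non-radiating quark with the same initial distribution of $\PP$ as the jet.

We interpolate between the two evolutions, a standard device for comparing jump processes~\cite{BR}. Differentiating $\braket{f_{t-t'}(\PP)}_{t'}$ with respect to $t'$ by means of Eq.~\eqref{eq:kinetic}, and integrating from $0$ to $t$, gives
\begin{equation}\label{eq:interp}
\braket{f(\PP)}_t-\braket{f}_t^{\rm bare}
=\frac12\int_0^t\dd t'\int_\q\gamma(\q)\,
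\big\langle[S(\q)-C_F]\,\Delta_\q f_{t-t'}(\PP)\big\rangle_{t'}\;.
\end{equation}
If $f$ is convex, so is $f_{t-t'}$, and therefore $\Delta_\q f_{t-t'}\ge0$. The two factors in the expectation value are then commuting non-negative operators. We conclude that
\begin{equation}\label{eq:convex}
\boxed{\;\braket{f(\PP)}_t\ \ge\ \braket{f}^{\rm bare}_t\qquad\text{for every convex }f\;.}
\end{equation}
This covers all moments $\braket{|\PP|^s}$ with $s\ge1$, and the tail averages $\braket{\max(|\PP|-P_0,0)}$ for every threshold $P_0$. It also constrains the energy flow of the jet. The longitudinal momentum fractions $z_i$ add up to one, so Jensen's inequality gives $\braket{\sum_iz_if(\p_i/z_i)}_t\ge\braket{f(\PP)}_t\ge\braket{f}_t^{\rm bare}$.

\subsection{The gluon jet}
The sum rule~\eqref{eq:sumrule} holds for any $N$-ality. For a gluon jet, Eq.~\eqref{eq:nality} gives
\begin{equation}\label{eq:gluon}
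\hat q(t)\ \ge\ \Big(1-\frac2{N^2}\Big)\,[1-w_1(t)]\;C_A\,G(0)\;,
\end{equation}
where $w_1$ is the singlet probability and $C_AG(0)$ is the value for a bare gluon. The bare value itself is not a lower bound. An adjoint $q\bar q$ pair has $S_K=C_A-(1-K_{12})/N<C_A$ at any nonzero separation. The factor $1-w_1$ is also needed, since a small singlet decouples from the medium.

\subsection{Non-Gaussian media}\label{sec:sheets}
The bound on $\braket{\PP^2}$ at finite energy does not require Gaussian fields. Let the medium consist of statistically independent thin sheets at times $t_1<t_2<\dots$. Sheet $\eta$ acts through Wilson lines drawn from any ensemble of the kind used in Sec.~\ref{sec:eik}, with correlator $W_\eta$. Between sheets the jet evolves with $H_0$, which conserves $\PP$. The state that reaches a sheet is independent of that sheet, so Eq.~\eqref{eq:eikbound} applies to each crossing. For a quark jet,
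\begin{equation}\label{eq:sheets}
\Delta\braket{\PP^2}\ \ge\ \sum_\eta W_\eta(0)\sum_Rw_R(t_\eta^-)\,B_R\ \ge\ C_F\sum_\eta W_\eta(0)\;.
\end{equation}
The last expression is exactly the broadening of a bare quark in the same medium.

\section{Conclusions}\label{sec:concl}
We have determined the smallest possible color charge correlator in each representation of SU($N_c$). It follows that branching cannot reduce the broadening of the total momentum of a quark jet. The positive $\delta\hat q$ observed with two Fock sectors in Ref.~\cite{LLZS} is therefore a consequence of the color algebra, and it persists for any number of partons, coupling, energy and opacity. Equation~\eqref{eq:floor3} ties the excess to color probabilities that Hamiltonian simulations already compute, so it can serve as a test in larger Fock spaces. On a periodic lattice, Eq.~\eqref{eq:main} remains exact, while its consequences for $\braket{\PP^2}$ apply only as long as momenta stay away from the lattice edge.

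The results concern the total momentum of all partons. They do not decide the sign of the correction for a tagged parton~\cite{LMW,Zakharov}, or for the partons inside a cone. They assume a transversely homogeneous medium coupled through $\mathcal A^-$. A finite correlation length in $x^+$ is covered only in the eikonal limit. Whether a similar bound holds when both this length and $p^+$ are finite remains open.

\appendix

\section{States that attain the bound}\label{app:sharp}
Let $y_l$ be a minimizer in Eq.~\eqref{eq:main}. We may take $y_l\le1$, since replacing $y_l$ by $\min(y_l,1)$ preserves the constraints. Then $|y_l-y_{l-1}|\le1\le y_l+y_{l-1}$. We can therefore choose complex numbers $\zeta_0,\dots,\zeta_{\ell_1}$, one after another, such that
\begin{equation}
|\zeta_l|=y_l\;,\qquad \zeta_l-\zeta_{l-1}=e^{i\theta_l}\quad\text{with real }\theta_l\;.
\end{equation}

Take one quark for each box of the Young diagram, with distinct longitudinal momenta so that Fermi statistics imposes no condition. Let column $l$ have height $h_l$. Put its quarks in the antisymmetric combination of the colors $1,\dots,h_l$, at a common position $\x_l$ with $\q\cdot\x_l=\theta_l$, for some fixed $\q\ne0$. The matrix $K_{ij}=\cos(\q\cdot\x_{ij})$ is the Gram matrix of the unit vectors $e^{i\theta_l}\in\mathbb C\simeq\mathbb R^2$.

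Each column is annihilated by its own raising operators. The product state $\psi$ is thus a highest-weight vector of $R$, and $v_{\mu\nu}=0$ for $\mu<\nu$. Color $\mu$ occurs once in each column $l\le\ell_\mu$, and $\sum_{l\le\ell_\mu}e^{i\theta_l}=\zeta_{\ell_\mu}-\zeta_0$. Subtracting the trace gives $\|v_{\mu\mu}\|=|\zeta_{\ell_\mu}-\bar\zeta|$, where $\bar\zeta=\sum_\mu\zeta_{\ell_\mu}/N$. Hence
\begin{equation}
\sum_\mu\|v_{\mu\mu}\|^2\le\sum_\mu|\zeta_{\ell_\mu}|^2=\sum_ld_l\,y_l^2\;.
\end{equation}
Equation~\eqref{eq:squares} now gives $\braket{\psi|S_K|\psi}\le B_R$, so equality holds in Eq.~\eqref{eq:main}.

Narrow wave packets approach this value arbitrarily closely. The net quark number can be changed by any multiple of $N$ by adding pointlike singlets of $N$ quarks or antiquarks, which do not contribute to $S_K$.

\section{The minimum at fixed $N$-ality}\label{app:nality}
Call the first term of Eq.~\eqref{eq:main} $b_R$, so that $B_R\ge b_R$. The difference $\ell_\mu-\ell_\nu$ counts the columns with $\mu\le h_l<\nu$. Therefore
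\begin{equation}
b_R=\sum_l\beta(h_l)\;,\qquad\beta(h)=\tfrac12h(N-h)\;,
\end{equation}
where $1\le h_l\le N-1$ and $\sum_lh_l\equiv k$ modulo $N$. Each column contributes at least $(N-1)/2$. Extend $\beta$ from $0\le h\le N$ with period $N$. For $0\le h,h'\le N$,
\begin{equation}\label{eq:subadd}
\beta(h)+\beta(h')-\beta(h+h')=
\begin{cases}
hh'\;,&h+h'\le N\;,\\
(N-h)(N-h')\;,&h+h'\ge N\;.
\end{cases}
\end{equation}
In particular $\beta$ is subadditive.

Let $k\ne0$ and $\bar k=\min(k,N-k)$. A single column gives Eq.~\eqref{eq:Ck}, so suppose that there are at least two. Let $h=h_1$, and let $h'\in\{0,\dots,N-1\}$ be the sum of the other heights modulo $N$.
\begin{itemize}
\item If $h'=0$, then $h=k$, and the second column adds at least $(N-1)/2\ge\bar k/2$ to $\beta(k)$.
\item If $h'\ne0$, then $b_R\ge\beta(h)+\beta(h')$. The right-hand side of Eq.~\eqref{eq:subadd} is a product of two positive integers whose sum is $k$ or $N-k$. It is thus at least $\bar k/2$.
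\end{itemize}
In both cases,
\begin{equation}
B_R\ge\beta(k)+\frac{\bar k}2>\beta(k)+\frac{k(N-k)}{2N}=C_{[k]}\;.
\end{equation}

Now let $k=0$ and let $R$ be nontrivial. There are at least two columns, so $b_R\ge N-1$. Equality requires exactly two columns, with heights in $\{1,N-1\}$ that add up to a multiple of $N$. This is the adjoint. Moreover $b_R$ is an integer, because $2b_R\equiv(N-1)\sum_lh_l\equiv0$ modulo $2$. Every other representation therefore has $B_R\ge N>N-2/N$. This proves Eq.~\eqref{eq:nality}.

\section{Unbounded observables}\label{app:limits}
The operators $J^a(\q)$ are bounded uniformly in $\q$, and $0\le S(\q)\le Nn_{\max}^2$. The dissipative term of Eq.~\eqref{eq:lindblad} is therefore bounded, and the equation is solved by a norm-convergent Dyson series in the interaction picture of $H_0$. The operator $f(\PP)$ is unchanged in that picture. Equations~\eqref{eq:kinetic} and \eqref{eq:interp} thus hold for bounded continuous $f$, with no condition on the domain of $H_0$.

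For the second moment, use $f^\Lambda(\PP)=2\Lambda^2\sum_{c=1,2}[1-\cos(P^c/\Lambda)]$. It obeys $0\le f^\Lambda\le\PP^2$ and $|\Delta_\q f^\Lambda|\le2\q^2$. As $\Lambda\to\infty$, $f^\Lambda\to\PP^2$ and $\Delta_\q f^\Lambda\to2\q^2$ pointwise. The time integral of Eq.~\eqref{eq:kinetic} and Fatou's lemma show that $\braket{\PP^2}_t$ is finite. Dominated convergence then gives Eq.~\eqref{eq:sumrule}.

For Eq.~\eqref{eq:convex}, first let $f$ be convex with Lipschitz constant $c$. Apply Eq.~\eqref{eq:interp} to $f^\Lambda=\max[-\Lambda,\min(f,\Lambda)]$. We have $|f^\Lambda|\le|f|$ and $|\Delta_\q f^\Lambda_{t-t'}|\le2c|\q|$. By dominated convergence, Eq.~\eqref{eq:interp} holds for $f$ itself, and Eq.~\eqref{eq:convex} follows. A general convex function on $\mathbb R^2$ is the increasing limit of maxima of finitely many affine functions, each of which is convex and Lipschitz. Monotone convergence extends Eq.~\eqref{eq:convex} to it, with the value $+\infty$ allowed.

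\end{document}
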